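\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\He}{\mathrm{He}}
\begin{document}

\title{On the confidence level of the LEP value of $R=\Gamma_h/\Gamma_l$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that two-valued, flat and other systematic errors of Lee--Yang type cannot lower the C.L. of the usual gaussian interval $\pm t\sigma$ around an average, provided that $t\ge\sqrt3$ and that they account for at most half of the variance. There may be any number of sources, shared in any way among the measurements. The bound is attained and the threshold $\sqrt3$ cannot be lowered. From the final LEP data we obtain $20.716<R<20.818$ with a C.L. of at least 95\%, without assuming gaussian systematic errors. This corresponds to $0.115<\alpha_s(M_z)<0.132$ and replaces the range $20.60<R<20.98$ proposed by Consoli and Ferroni to allow for non-gaussian effects.
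\end{abstract}

The ratio $R$ of the hadronic to the leptonic width of the $Z$ gives one of the cleanest measurements of $\alpha_s(M_z)$. Its theoretical uncertainty is about four times smaller than the experimental one, so that a test of QCD based on $R$ rests on the probability content of the experimental error.

With the complete two-loop electroweak and the $O(\alpha_s^4)$ corrections, the parametrization of Dubovyk et al.~\cite{dub} gives, at their reference values of the other inputs,
$$R^{\rm Th}=20.736+0.732\,a-0.044\,a^2,\qquad a=\alpha_s(M_z)/0.1184-1. \eqno(1)$$
Here we have multiplied their formula by $(\Gamma_e+\Gamma_\mu+\Gamma_\tau)/3\Gamma_e=0.99925$, because the experimental $R$ refers to a massless lepton. The final LEP average is~\cite{lep}
$$R^{\rm LEP}=20.767\pm0.025, \eqno(2)$$
and it is normally turned into a confidence interval by taking all errors to be gaussian.

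This last step was questioned by Consoli and Ferroni~\cite{cf}. They noticed that the twelve measurements available in 1994 fell into two groups, and quoted a probability of $3.8\cdot10^{-4}$ for the kurtosis of that sample. Attributing the effect to systematic errors, they proposed to replace the average $20.795\pm0.040$ by the range
$$20.60\le R\le20.98,\qquad 0.10\le\alpha_s(M_z)\le0.15, \eqno(3)$$
to which no C.L. was attached. Takeuchi~\cite{tak} replied that the weighted mean and its variance do not depend on the shape of the distribution, and that the two groups had almost disappeared by 1995. The final data, reported in Table 1, support him. The kurtosis $\mu_4/\mu_2^2-3$ of the twelve values is now $-0.65$, against $-0.46\pm0.78$ for twelve identically distributed gaussian variables.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
 & ALEPH & DELPHI & L3 & OPAL\\
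\hline
$R_e$ & $20.690\pm0.075$ & $20.88\pm0.12$ & $20.815\pm0.089$ & $20.901\pm0.084$\\
$R_\mu$ & $20.801\pm0.056$ & $20.650\pm0.076$ & $20.861\pm0.097$ & $20.811\pm0.058$\\
$R_\tau$ & $20.708\pm0.062$ & $20.84\pm0.13$ & $20.79\pm0.13$ & $20.832\pm0.091$\\
\hline
$R$ & $20.729\pm0.039$ & $20.730\pm0.060$ & $20.809\pm0.060$ & $20.823\pm0.044$\\
$N_h/10^3$ & 4071 & 3705 & 3625 & 4096\\
$N_l/10^3$ & 500 & 384 & 343 & 497\\
\hline
\end{tabular}
\caption{Final LEP results and numbers of hadronic and leptonic events~\cite{comb}. The row $R$ assumes lepton universality~\cite{lep,es}.}
\end{table}

A variance, however, does not fix a confidence level. There is also good reason to expect non-gaussian systematic errors: a choice between two models gives a two-valued error, and a tolerance gives a flat one. The question raised in ref.~\cite{cf} therefore remains: how much must the interval be enlarged when the shapes are unknown?

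To formulate it, we write the deviation of a weighted average $\hat R$ from the true value as
$$X=\hat R-R=sZ+Y, \eqno(4)$$
where $Z$ is a standard gaussian variable, $s$ is the statistical error and $Y$, independent of $Z$, is the total systematic shift. As always when errors are added in quadrature, $Y$ is regarded as a random variable. We assume that it is of \emph{Lee--Yang type}~\cite{new}, i.e.
$$\langle e^{zY}\rangle=e^{bz^2}\prod_j(1+c_jz^2),\qquad b\ge0,\quad c_j\ge0,\quad\sum_jc_j<\infty. \eqno(5)$$
This includes gaussian errors and, by the product formulas for $\cosh z$ and $\sinh z/z$, symmetric two-valued and flat errors. It includes every symmetric density on a finite interval which increases from the centre to the ends (see~\cite{hnt}), and hence a large family of two-peaked shapes.

The class is closed under linear combinations of independent variables. Each source may thus enter any subset of the measurements with arbitrary coefficients. The sources $\eta_k$ may even be coupled by a weight $\exp(\sum J_{kl}\eta_k\eta_l)$ with $J_{kl}\ge0$, if they enter $Y$ with non-negative coefficients~\cite{new}.

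Let $\sigma^2$ be the variance of $X$, $\varphi$ the standard gaussian density and $Q(t)=\int_t^\infty\varphi$. For the class (5), the bound $\langle e^{zX}\rangle\le e^{\sigma^2z^2/2}$ for real $z$~\cite{new} gives $P(|X|>t\sigma)\le2e^{-t^2/2}$. For sums of independent two-valued errors and their limits, Bentkus and Dzindzalieta~\cite{bd}, completing work of Pinelis~\cite{pin} and of Bobkov, G\"otze and Houdr\'e~\cite{bgh}, obtained $3.18\times2Q(t)$. For flat errors alone the factor is 1.35~\cite{htw}. These bounds make no use of the gaussian part of $X$, and all require a larger interval. Havrilla, Nayar and Tkocz~\cite{hnt} do exploit a gaussian part within the class (5), but they compare moments and not probabilities.

We shall show that no enlargement is needed when the systematic error does not exceed the statistical one.

\medskip\noindent
{\bf Theorem.} {\it Let $X$ be a random variable with
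$$\langle e^{zX}\rangle=e^{gz^2/2}\prod_j(1+c_jz^2),\qquad c_j\ge0,\qquad \sigma^2=g+2\sum_jc_j\le2g, \eqno(6)$$
and $\sigma>0$. In particular, this holds under Eqs.(4,5) if $\sigma^2\le2s^2$. Then
$$P(|X|>t\sigma)\le2Q(t)\qquad\text{for all }t\ge\sqrt3. \eqno(7)$$
For $0\le t\le\sqrt3$, setting $x=\sqrt2\,t$,
$$P(|X|>t\sigma)\le2Q(x)+x\varphi(x)\left[1+0.14\max(0,x^2-3)\right]. \eqno(8)$$}

Eq.(7) covers every C.L. above 91.7\%. The case of a single two-valued error added to a gaussian one is the induction step of ref.~\cite{bgh}. To our knowledge the general statement is new.

The proof first reduces the problem to one sequence of distributions, labelled by an integer $m$. For $m\ge8$ we show that their tails cross the gaussian tail only once, and then that the crossing lies below $t=\sqrt3$. The seven remaining cases are treated explicitly.

We choose units in which $\sigma^2=2$, so that $x=t\sigma$. The characteristic function of $X$ is
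$$\psi(k)=e^{-k^2/2}\,e^{-b'k^2}\prod_j(1-c_jk^2),\qquad b'=\frac{g-1}2\ge0,\qquad b'+\sum_jc_j=\frac12,$$
and the one-sided tail is
$$T(x)=\frac12-\frac1\pi\int_0^\infty\frac{\sin kx}{k}\,\psi(k)\,dk. \eqno(9)$$
Keep the first $N$ factors of the product. Replace the others, together with $e^{-b'k^2}$, by $N$ equal factors $1-ck^2$, choosing $c$ so that the coefficients add up to $1/2$. The resulting functions tend to $\psi$ as $N\to\infty$. They are bounded in modulus by $e^{-k^2/4}$, since $|1-u|\le e^{u/2}$ for $u\ge0$. By dominated convergence it is enough to bound the expression (9) for $b'=0$ and finitely many $c_j$.

At fixed $x$ this expression is symmetric in the $c_j$ and affine in each of them, so we can use an argument of Hoeffding~\cite{hoe}. Among its maxima on the simplex $\sum c_j=1/2$, take one with the fewest non-zero coordinates. If two of these, $c_1$ and $c_2$, are varied at fixed sum, then $T=A+Bc_1c_2$. We must have $B>0$, since otherwise they could be merged without decreasing $T$. Hence $c_1=c_2$. We are left with
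$$\psi_m(k)=e^{-k^2/2}\left(1-\frac{k^2}{2m}\right)^m,\qquad f_m(x)=\left(1+\frac{\partial^2}{2m}\right)^m\varphi(x),\qquad m=1,2,\dots \eqno(10)$$
where $\partial=d/dx$ and $f_m$ is the density corresponding to $\psi_m$. Let $T_m$ be its tail, and let $f_\infty=\varphi(x)e^{x^2/4}/\sqrt2$ and $T_\infty=Q(x/\sqrt2)$ be the gaussian density and tail. To obtain Eq.(7) we must show that
$$D_m(x)\equiv T_\infty(x)-T_m(x)\ge0\qquad\text{for }x^2\ge6. \eqno(11)$$

In order to count the zeros of $D_m$ we write
$$f_m=\varphi\,p,\qquad p(x)=\frac1{\sqrt2}\sum_{j\ge0}q_j\,\frac{x^{2j}}{4^jj!},$$
so that $f_\infty$ would correspond to $q_j=1$ for all $j$. From Eq.(10), $q_j=0$ for $j>m$ and $q_m=\sqrt2\,m!\,(2/m)^m$.

With $c=1/2m$, the function $M(z)=e^{z^2/2}(1+cz^2)^m$ obeys $(1+cz^2)M'=(2z+cz^3)M$. In terms of the density this reads $(1+c\partial^2)(xf_m+f_m')+f_m'=0$, or
$$c\,[\,p'''-2xp''+(x^2-1)p'\,]+2p'-xp=0 .$$
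The coefficient of $x^{2j+1}$ gives
$$4n\,q_j=(4n-3)\,q_{j+1}+(j+\tfrac32)\,q_{j+2},\qquad n=m-j\ge1. \eqno(12)$$
Thus $q_0,\dots,q_m$ are positive, and the ratios $r_j=q_{j+1}/q_j$ satisfy
$$r_j=\frac{4n}{4n-3+(j+\frac32)\,r_{j+1}},\qquad r_m=0,\quad r_{m-1}=4,\quad r_{m-2}=\frac8{4m+3}. \eqno(13)$$

Let now $m\ge8$. From $r_j\le4n/(4n-3)$ we get $r_{m-3}\le4/3$ and $r_1\le2$, and the latter implies $r_0\ge1$. Using Eq.(13) twice, for $n\ge2$ the condition $r_j\le1$ is equivalent to
$$(n-1)(4j-6)+9\ \ge\ 3\,(j+\tfrac52)\,r_{j+2}. \eqno(14)$$
For $2\le j\le m-4$ the left side is at least $12j-9$, so Eq.(14) holds whenever $r_{j+2}\le1$. In particular it holds for $j=m-4$. It also holds for $j=m-5\ge3$, where the left side is $16j-15$ and the right side is at most $4j+10$. Descending in steps of two, we find $r_j\le1$ for $2\le j\le m-4$. Therefore
$$q_0\le q_1,\qquad q_2\ge q_3\ge\dots\ge q_{m-3}.$$
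The largest of the last three coefficients is $q_{m-2}=(4m+3)q_m/32$. It is smaller than $0.96$ for $m=8$, and each unit increase of $m$ multiplies it by at most $2\,(39/35)(8/9)^8<1$.

It follows that the sequence $q_j-1$ changes sign at most twice. By Descartes' rule of signs, which also holds for power series, $D_m'=f_m-f_\infty$ has at most two positive zeros. Since $D_m(0)=D_m(\infty)=0$, Rolle's theorem leaves at most one positive zero for $D_m$. On the other hand $\int_0^\infty xD_m\,dx=0$, because the two variances are equal, and $D_m>0$ at large $x$. Hence $D_m$ is negative up to a certain point and positive beyond it. For $m\ge8$, Eq.(11) is thus reduced to the single inequality $D_m(\sqrt6)>0$.

To prove this inequality, set $u=k^2/2$ and $\rho_i(u)=e^u(1-u/m)^{m-i}$. Eq.(9) gives
$$D_m(x)=\frac1{2\pi}\int_0^\infty\sin(x\sqrt{2u})\,e^{-2u}\,[\rho_0(u)-1]\,\frac{du}{u}. \eqno(15)$$
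We have $\rho_i(0)=1$ and $\rho_i'=(i-u)\rho_{i+1}/m$. Four integrations yield the exact identity
$$\rho_0-1=-\frac{u^2}{2m}+\frac1{m^2}\left(\frac{u^4}8-\frac{u^3}3\right)-\frac1{m^3}\left(\frac{u^4}4-\frac{u^5}6+\frac{u^6}{48}\right)+\frac{W(u)}{m^4},$$
$$W(u)=-\int_{0<v<u_3<u_2<u_1<u}u_1(1-u_2)(2-u_3)(3-v)\,\rho_4(v)\;dv\,du_3\,du_2\,du_1 .$$
A term $u^n$ in the square bracket of Eq.(15) contributes $(-1)^{n-1}4^{-n}\,t\varphi(t)\,h_n(t^2)$. Here $t\,h_n(t^2)=\He_{2n-1}(t)$ are the odd Hermite polynomials, so that
$$h_1=1,\qquad h_2=y-3,\qquad h_{n+1}(y)=(y-4n+1)\,h_n(y)-(2n-1)(2n-2)\,h_{n-1}(y). \eqno(16)$$
At $t^2=3$ the values of $h_2,\dots,h_6$ are $0,\,-6,\,48,\,-324,\,1728$. The term of order $1/m$ vanishes and
$$D_m(\sqrt6)=\sqrt3\,\varphi(\sqrt3)\left[\frac1{128\,m^2}+\frac3{1024\,m^3}\right]+\frac{E}{m^4},\qquad |E|\le\frac1{2\pi}\int_0^\infty e^{-2u}|W(u)|\,\frac{du}u. \eqno(17)$$

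To bound $E$ we use $u_1/u\le1$ and integrate over $u$ and $u_1$, which gives $e^{-2u_2}/4$. Next we use $|1-u_2||2-u_3|\le\frac12[(1-u_2)^2+(2-u_3)^2]$ and integrate over $u_2$ and $u_3$. The result is
$$|E|\le\frac1{32\pi}\int_0^\infty e^{-v}\left|1-\frac vm\right|^{m-4}|3-v|\,\left(v^2-\tfrac32v+\tfrac32\right)dv .$$
For $v\le2m$ we have $|1-v/m|\le1$, and the whole integral without this factor equals $\frac32+42e^{-3}<3.6$. For $v>2m$ we have $|1-v/m|^{m-4}\le(v/m)^m\le e^{v/e}$, so this region contributes at most $\int_{16}^\infty v^3e^{-0.6v}dv<0.7$. Thus $|E|<0.043$. Since $\sqrt3\,\varphi(\sqrt3)>0.154$,
$$D_m(\sqrt6)>\frac{0.0012}{m^2}-\frac{0.043}{m^4}>0\qquad(m\ge8),$$
and Eq.(11) is proved for $m\ge8$.

For the remaining values of $m$ we write $T_m(x)=Q(x)+x\varphi(x)\,G_m(x^2)$, where
$$G_m(y)=\sum_{n=1}^m\binom mn\frac{h_n(y)}{(2m)^n},\qquad G_\infty(y)=\int_{1/\sqrt2}^1e^{y(1-v^2)/2}\,dv. \eqno(18)$$
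The tabulated values $Q(\sqrt3)=0.0416323$ and $Q(\sqrt6)=0.0071529$ give $G_\infty(6)=0.70869$. Differentiating $T_\infty$ one finds $2yG_\infty'=1+(y-1)G_\infty-e^{y/4}/\sqrt2$, whence $G_\infty'(6)=0.1145$. Being a positive superposition of exponentials, $G_\infty$ has a convex logarithm. Therefore
$$G_\infty(6+\delta)\ge0.7086\,e^{0.161\,\delta}\qquad(\delta\ge0). \eqno(19)$$
At $y=6+\delta$, Eq.(16) gives
\begin{align*}
h_2&=3+\delta,\qquad h_3=-9+2\delta+\delta^2,\qquad h_4=-15-39\delta-3\delta^2+\delta^3,\\
h_5&=513+252\delta-54\delta^2-12\delta^3+\delta^4,\\
h_6&=-5589+45\delta+1170\delta^2+30\delta^3-25\delta^4+\delta^5,\\
h_7&=38583-34074\delta-13905\delta^2+1980\delta^3+345\delta^4-42\delta^5+\delta^6 .
\end{align*}
The resulting coefficients of the polynomials $G_m(6+\delta)$ are reported in Table 2. Each is smaller than the corresponding Taylor coefficient of the right side of Eq.(19). This proves Eq.(11) for $m\le7$ and completes the proof of Eq.(7).

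\begin{table}[htbp]
\centering
\begin{tabular}{|c||c|c|c|c|c|c|c|}
\hline
$m$ & $\delta^0$ & $\delta^1$ & $\delta^2\ (10^{-3})$ & $\delta^3\ (10^{-4})$ & $\delta^4\ (10^{-5})$ & $\delta^5\ (10^{-7})$ & $\delta^6\ (10^{-8})$\\
\hline
1 & 0.5000 & & & & & & \\
2 & 0.6875 & 0.0625 & & & & & \\
3 & 0.7084 & 0.0926 & 4.63 & & & & \\
4 & 0.7073 & 0.0999 & 7.09 & 2.45 & & & \\
5 & 0.7077 & 0.1031 & 7.96 & 3.80 & 1.00 & & \\
6 & 0.7080 & 0.1052 & 8.50 & 4.45 & 1.58 & 3.35 & \\
7 & 0.7082 & 0.1067 & 8.87 & 4.90 & 1.91 & 5.32 & 0.95\\
\hline
Eq.(19) & 0.7086 & 0.1140 & 9.18 & 4.92 & 1.98 & 6.38 & 1.71\\
\hline
\end{tabular}
\caption{Coefficients of $G_m(6+\delta)$, rounded up, and of the lower bound (19), rounded down, in the units shown.}
\end{table}

Eq.(8) follows from the positivity of the $q_j$, which holds for every $m$. We may write $f_m=\sum_j\pi_j\,x^{2j}\varphi(x)/(2j-1)!!$ with $\pi_j\ge0$. The normalization and the variance give $\sum\pi_j=1$ and $\sum j\pi_j=1/2$. Integrating by parts,
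$$G_m(y)=\sum_j\pi_j\sum_{i=0}^{j-1}\frac{y^i}{(2i+1)!!}.$$
For $0\le y\le3$ no term of the inner sum exceeds one, so $G_m\le1/2$. Moreover $G_m$ is convex for $y\ge0$ and $G_m(6)\le G_\infty(6)<0.71$. Hence $G_m\le\frac12+0.07(y-3)$ for $3\le y\le6$, and the theorem is proved.

The bounds leave little room for improvement. Eq.(7) is an equality for gaussian errors, and Eq.(8) is an equality for $t^2\le3/2$ when $X$ has the density $f_1$. For $N$ equal two-valued sources with total variance $s^2$, the expansion of Eq.(9) gives
$$P(|X|>t\sigma)=2Q(t)+\frac{t(3-t^2)\varphi(t)}{24N}+O(N^{-2}),$$
so Eq.(7) fails at every $0<t<\sqrt3$. Nor can the condition $\sigma^2\le2s^2$ be relaxed to $\sigma^2\le3s^2$. Three equal two-valued sources then give $P(|X|>\sqrt3\sigma)=0.0837$, while $2Q(\sqrt3)=0.0833$.

Eqs.(7,8) remain true if $\sigma$ on their left side is replaced by an upper bound. By conditioning on absolute values, they therefore also cover independent symmetric sources of \emph{arbitrary} shape, when the error assigned to each of them is its maximum size.

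In Table 3 we compare the half-widths guaranteed by Eq.(7) with those from the earlier bounds. The latter remain useful when the systematic error dominates.

\begin{table}[htbp]
\centering
\begin{tabular}{|l||c|c|c|}
\hline
$1-{\rm C.L.}$ & $0.05$ & $2.7\cdot10^{-3}$ & $5.7\cdot10^{-7}$\\
\hline
Lee--Yang type~\cite{new} & 2.72 & 3.64 & 5.49\\
independent two-valued, flat or gaussian sources~\cite{bd} & 2.42 & 3.34 & 5.22\\
Lee--Yang type with $\sigma^2\le2s^2$, Eq.(7) & 1.96 & 3.00 & 5.00\\
\hline
\end{tabular}
\caption{Half-width of the interval, in units of $\sigma$, which guarantees a given C.L.}
\end{table}

A different approach, due to Armstrong, Koles\'ar and Plagborg-M{\o}ller~\cite{akp}, constrains only the moments of $Y$ and so applies to a wider class. For $\sigma^2=2s^2$ their 95\% half-width is about $2.3\sigma$ if only the variance is known, and about $1.99\sigma$ if the fourth moment is also bounded by its gaussian value. The second number is close to ours, but such bounds deteriorate at high C.L. Indeed, for $t\ge1$ these constraints allow $|Y|=t\sigma$ with probability $1/(2t^4)$, and then $P(|X|>t\sigma)\ge1/(4t^4)$. The entry in the last column of Table 3 would exceed 25.

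We can now return to the data. The statistical error of each experiment is at least the pure counting error $R\sqrt{1/N_l+1/N_h}$, since the subtraction of backgrounds and of the $t$-channel can only increase it. In the order of Table 1 this gives
$$s_i\ \ge\ 0.0311,\quad0.0352,\quad0.0371,\quad0.0311 .$$
With such large samples we take these fluctuations to be gaussian. The remainder of each quoted error $\sigma_i$ is only assumed to come from sources of the kind described above.

We average the four values of $R$ with weights $w_i=0.48,\ 0.10,\ 0.10,\ 0.32$, which gives $\hat R=20.767$. These weights favour ALEPH and OPAL somewhat more than the inverse variances would. This increases $\sigma$ by less than 4\% and allows the condition $\sigma^2\le2s^2$ to be checked from the event counts alone. Adding in full the error of $0.007$ common to the experiments~\cite{lep}, we find
$$\sigma^2\le\sum_iw_i^2\sigma_i^2+0.007^2=6.70\cdot10^{-4},\qquad 2s^2=2\sum_iw_i^2s_i^2\ge6.96\cdot10^{-4}.$$
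The theorem applies with $\sigma\le0.026$, and
$$20.716<R<20.818\qquad({\rm C.L.}\ge95\%). \eqno(20)$$
In the same way $R=20.767\pm0.078$ has a C.L. of at least 99.73\%. By Eq.(8) with $t=1.09$, $R=20.767\pm0.029$ has a C.L. of at least 68.3\%.

Through Eq.(1), the interval (20) corresponds to
$$0.115<\alpha_s(M_z)<0.132. \eqno(21)$$
This does not include the theoretical error, which is $0.006$ in $R$~\cite{dub} or $0.001$ in $\alpha_s$. The upper limit lies outside the range in which Eq.(1) was fitted, but the entire quadratic term shifts it by only $10^{-4}$.

In conclusion, two-peaked systematic errors of Lee--Yang type, however many there are, require no enlargement of the gaussian interval at any C.L. above 91.7\%, as long as their total does not exceed the statistical error. The range (20) is 3.7 times narrower than that of Eq.(3). A factor 1.5 comes from the additional data and a factor 2.4 from the treatment of the errors. Its half-width, $0.051$, should be compared with $0.060$ and $0.068$ from the bounds of refs.~\cite{bd} and~\cite{new} applied to Eq.(2), and with $0.049$ if all errors are assumed gaussian. Our result does not reduce the variance in Eq.(2), and it gives no protection against skewed or heavy-tailed sources or against a bias omitted from the quoted errors.

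\begin{thebibliography}{99}
\bibitem{dub} I.~Dubovyk, A.~Freitas, J.~Gluza, T.~Riemann and J.~Usovitsch, Phys. Lett. B783 (2018) 86, arXiv:1804.10236, Tables 5 and 6.
\bibitem{lep} The ALEPH, DELPHI, L3, OPAL and SLD Collaborations et al., Phys. Rep. 427 (2006) 257, hep-ex/0509008.
\bibitem{cf} M.~Consoli and F.~Ferroni, \emph{On the value of $R=\Gamma_h/\Gamma_l$ at LEP}, hep-ph/9501371.
\bibitem{tak} T.~Takeuchi, \emph{The status of the determination of $\alpha(m_Z)$ and $\alpha_s(m_Z)$}, hep-ph/9603415.
\bibitem{comb} The LEP Collaborations and the Line Shape Sub-group of the LEP Electroweak Working Group, CERN-EP-2000-153, hep-ex/0101027, Tables 2 and 5.
\bibitem{es} J.~Erler and M.~Schott, Prog. Part. Nucl. Phys. 106 (2019) 68, arXiv:1902.05142.
\bibitem{new} C.M.~Newman, Comm. Pure Appl. Math. 27 (1974) 143; Commun. Math. Phys. 41 (1975) 1.
\bibitem{hnt} A.~Havrilla, P.~Nayar and T.~Tkocz, \emph{Khinchin-type inequalities via Hadamard's factorisation}, arXiv:2102.09500.
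\bibitem{bd} V.K.~Bentkus and D.~Dzindzalieta, Bernoulli 21 (2015) 1231, arXiv:1307.3451.
\bibitem{pin} I.~Pinelis, Ann. Statist. 22 (1994) 357.
\bibitem{bgh} S.G.~Bobkov, F.~G\"otze and C.~Houdr\'e, Bernoulli 7 (2001) 439.
\bibitem{htw} X.~He, T.~Tkocz and K.~Wyczesany, \emph{A sharp Gaussian tail bound for sums of uniforms}, arXiv:2305.06235.
\bibitem{hoe} W.~Hoeffding, Ann. Math. Statist. 27 (1956) 713.
\bibitem{akp} T.B.~Armstrong, M.~Koles\'ar and M.~Plagborg-M{\o}ller, Econometrica 90 (2022) 2567, arXiv:2004.03448.
\end{thebibliography}

\end{document}
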